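\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\fr}{fr}

\begin{document}
\title{On the minimum number of permutations in a set with given covering radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that if $f(n,s)$ is the least size of a set of permutations of $n$ points with covering radius at most $n-s$, then
\[\tfrac1{100}(s-1)!\,n\le f(n,s)\le 90\,(d\log d)\,(s-1)!\,n\]
whenever $d=\min(s,n-s)\ge2$. This settles the order of magnitude in a problem of Cameron and Wanless, both for every fixed $s$ and for every fixed radius. In particular, $f(n,s)$ is linear in $n$ for each fixed $s\ge3$. The previous bounds in that case had orders $\sqrt{s}\,n$ and $s!\,n\log n$. As a consequence, the least covering radius of $m$ permutations is determined to within~$1$ whenever $m/n$ exceeds an absolute constant.
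\end{abstract}

\section{Introduction}\label{sec:intro}

This paper takes up the covering problem for permutations posed by Cameron and Wanless \cite{CW}. We approach it with ideas from a recent paper of Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY} on maximal orthogonal partial Latin squares.

Some definitions are needed first. Let $\Sym_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. For $\pi,\sigma\in\Sym_n$, let $a(\pi,\sigma)$ be the number of points at which $\pi$ and $\sigma$ agree, so that their \emph{Hamming distance} is $n-a(\pi,\sigma)$. The \emph{covering radius} of $S\subseteq\Sym_n$ is the least $R$ such that every permutation is within distance $R$ of a member of $S$. We call $S$ an \emph{$s$-cover} if its covering radius is at most $n-s$, that is, if every permutation agrees with some member of $S$ in at least $s$ points. The problem is to determine $f(n,s)$, the minimum size of an $s$-cover. Surveys may be found in \cite{Quistorff,Wanless}.

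It is helpful to picture $\pi$ as the set of cells $(i,\pi(i))$ of an $n\times n$ array. This set is a \emph{transversal}, by which we mean only that it has one cell in each row and one in each column. Then $a(\pi,\sigma)$ is the number of cells common to two transversals. It is also the number of fixed points of $\pi^{-1}\sigma$. We write $b(\pi,\sigma)$ for the number of $3$-cycles of $\pi^{-1}\sigma$. The following standard estimate will be needed later, so we include its proof.

\begin{lemma}\label{lem:moments}
Suppose that $\sigma\in\Sym_n$ is fixed and that $\pi\in\Sym_n$ is uniformly random. Then, for all integers $j,t\ge0$,
\[\E\left[\binom{a(\pi,\sigma)}{j}\binom{b(\pi,\sigma)}{t}\right]\le\frac{1}{j!\,3^t\,t!}.\]
Consequently $f(n,s)\ge s!$.
\end{lemma}
\begin{proof}
The expectation is zero if $j+3t>n$. Otherwise there are
\[\frac{n!}{(n-j-3t)!\,j!\,3^t\,t!}\]
ways to prescribe $j$ fixed points and $t$ disjoint $3$-cycles, and $\pi^{-1}\sigma$ obeys each prescription with probability $(n-j-3t)!/n!$. This gives the inequality. Taking $j=s$ and $t=0$ shows that $a(\pi,\sigma)\ge s$ with probability at most $1/s!$, so an $s$-cover has at least $s!$ members.
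\end{proof}

It is known that $f(n,1)=\lfloor n/2\rfloor+1$ \cite{CK,CW}, and trivially $f(n,n-1)=f(n,n)=n!$. The value of $f(n,2)$ is the subject of a conjecture of K\'ezdy and Snevily, which implies the conjectures of Ryser and Brualdi on Latin squares (see \cite{CW}). Its order of magnitude is known: Hendrey and Wanless \cite{HW} showed that $f(n,2)>3n/4$, and Wanless and Zhang \cite{WZ} showed that $f(n,2)\le n+O(\log n)$.

For $s\ge3$ even the order of magnitude has remained open. Cameron and Wanless \cite{CW} gave an upper bound of order $s!\,n\log n$ for $n\ge2s+2$. The best general bounds that we know of are due to Hendrey and Wanless \cite{HW}, who proved that
\begin{equation}\label{eq:HWupper}
\frac{2s}{s+1}\,s!<f(n,s)<3\,s!\,(n-s)\log n\qquad(1\le s\le n-2),
\end{equation}
and, by a switching argument, that
\begin{equation}\label{eq:HWlower}
f(n,s)>\left\lfloor\frac{2+\sqrt{2s-2}}{2}\right\rfloor\frac n2\qquad(s\ge3).
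\end{equation}
These bounds differ by a factor $\log n$ as functions of $n$, and the coefficient of $n$ grows like $\sqrt s$ in one and like $s!$ in the other. Keevash and Ku \cite{KK}, with a correction by Aw \cite{Aw}, used the Local Lemma to show that $S$ is not an $s$-cover if no cell lies in more than about $(s-1)!/(2es)$ of its members, for $n$ large compared with $s$. That hypothesis concerns every cell, so it does not bound $f(n,s)$. We will remove the factor $\log n$ from (\ref{eq:HWupper}) when $s$ or $n-s$ is fixed, and raise the coefficient in (\ref{eq:HWlower}) to a constant multiple of $(s-1)!$.

\bigskip

The lower bound develops the main device of \cite[Lemma 2.2]{DGY}. There one takes a largest partial transversal of empty cells. No exchange of cells can improve it, and summing this fact over all available exchanges bounds the frequencies of a row and a column from below. In our setting there may be no empty cells, and a cell may belong to very many members of $S$. We therefore measure a transversal by a weighted sum of the frequencies of all its subsets of at most $s$ cells, and again sum over exchanges. Weights of this kind go back to Erd\H{o}s and Selfridge \cite{ES}. To treat all $s$ at once we repeat the exchange at random, in the manner of the resampling algorithms of \cite{MT,HS}.

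For the upper bound we use, as in the extremal arrays of \cite{DGY}, Latin squares on disjoint sets of symbols, but we place one in every block and not only on the diagonal. Let $N=Lg$ and divide an $N\times N$ array into $L^2$ blocks of size $g\times g$. A row of blocks is a \emph{band} and a column of blocks is a \emph{stack}. Fill each block with a Latin square on its own set of $g$ symbols, and call the result $Q(L,g)$. It has $LN$ symbols. Choose $L$ blocks, one in each band and each stack, and one symbol in each chosen block. The cells containing these symbols form a transversal, which we call a \emph{block transversal}. An example appears in Figure~\ref{fig:Q}.

\begin{figure}[ht]
\[\begin{array}{|ccc|ccc|ccc|}\hline
1&2&3&4&\mathbf{5}&6&7&8&9\\
3&1&2&6&4&\mathbf{5}&9&7&8\\
2&3&1&\mathbf{5}&6&4&8&9&7\\ \hline
\mathbf{10}&11&12&13&14&15&16&17&18\\
12&\mathbf{10}&11&15&13&14&18&16&17\\
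11&12&\mathbf{10}&14&15&13&17&18&16\\ \hline
19&20&21&22&23&24&25&26&\mathbf{27}\\
21&19&20&24&22&23&\mathbf{27}&25&26\\
20&21&19&23&24&22&26&\mathbf{27}&25\\ \hline
\end{array}\]
\caption{$Q(3,3)$, with a block transversal in bold.}\label{fig:Q}
\end{figure}

The number of cells that $\pi$ shares with a block transversal depends only on how often $\pi$ meets each symbol. For fixed $L$ there are just $e^{O(N)}$ possibilities for these symbol frequencies, against $N!$ possibilities for $\pi$, and this is what saves the logarithm. Kahn \cite{Kahn} removed a logarithm from a problem of Erd\H{o}s and Lov\'asz in a similar spirit, by combining designs with expanders. When the radius $n-s$ is small we instead adapt a recursion of Krivelevich, Sudakov and Vu \cite{KSV}.

We close this section with some notation. Given $S\subseteq\Sym_n$, the \emph{frequency} $\fr(P)$ of a set $P$ of cells is the number of members of $S$ that contain $P$. Given also $s$, the \emph{weight} of a transversal $\pi$ is
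\[\Psi(\pi)=\sum_{P\subseteq\pi,\ |P|\le s}(2s)^{|P|-s}\fr(P)=\sum_{\sigma\in S}\psi(a(\pi,\sigma)),\]
where
\[\psi(a)=\sum_{j=0}^s(2s)^{j-s}\binom aj.\]
For distinct rows $i,j,k$, the \emph{exchange} on $(i,j,k)$ replaces $\pi$ by the permutation $\pi'$ with $\pi'(i)=\pi(j)$, $\pi'(j)=\pi(k)$, $\pi'(k)=\pi(i)$, and with $\pi'=\pi$ elsewhere. We write $(n)_R=n(n-1)\cdots(n-R+1)$. Logarithms are natural.

\section{The main result}

Our goal is the following theorem.

\begin{theorem}\label{th:main}
For $1\le s\le n$,
\[f(n,s)\ge\tfrac1{100}\,(s-1)!\,n.\]
If $d=\min(s,n-s)\ge2$, then also
\[f(n,s)\le90\,(d\log d)\,(s-1)!\,n.\]
\end{theorem}

The proof rests on two lemmas. The first measures the average effect of an exchange.

\begin{lemma}\label{lem:exchange}
Suppose that $n\ge3$, that $S\subseteq\Sym_n$, and that $\pi$ agrees with some $\sigma_0\in S$ on a set $I$ of $s$ rows. Let $\pi'$ be obtained from $\pi$ by the exchange on a uniformly random triple $(i,j,k)$ of distinct rows with $i\in I$. Put $y=2s/(n-2)$. Then
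\[\E\Psi(\pi')\le-1+\sum_{\sigma\in S}\bigl(1+3y+3y^2+6y^2b(\pi,\sigma)\bigr)\,\psi(a(\pi,\sigma)).\]
\end{lemma}
\begin{proof}
Pascal's identity gives
\[\psi(a+1)-\psi(a)=2s\sum_{r=0}^{s-1}(2s)^{r-s}\binom ar.\]
So $\psi$ is increasing, $\psi(a+1)\le(1+2s)\psi(a)$ for all $a\ge 0$, and $\psi(a+1)\ge\psi(a)+1$ for $a\ge s-1$.

Fix $\sigma\in S$ and put $\tau=\pi^{-1}\sigma$, $a=a(\pi,\sigma)$ and $b=b(\pi,\sigma)$. The three new cells of $\pi'$ lie in $\sigma$ precisely when, respectively,
\begin{equation}\label{eq:events}
\tau(i)=j,\qquad\tau(j)=k,\qquad\tau(k)=i.
\end{equation}
If $h$ of these events occur then $a(\pi',\sigma)\le a+h$, and so
\[\psi(a(\pi',\sigma))\le\psi(a+h)\le(1+2s)^h\psi(a).\]
When $\sigma=\sigma_0$ the old agreement in row $i$ is lost and $a\ge s$, so we have the stronger inequality
\[\psi(a(\pi',\sigma_0))\le\psi(a+h-1)\le(1+2s)^h\psi(a)-1.\]

Given $i$, each event in (\ref{eq:events}) has probability at most $1/(n-2)$. Any two of them determine $(j,k)$, so they occur together with probability at most $1/(n-2)^2$. All three can occur only if $i$ lies in a $3$-cycle of $\tau$, and this is true for at most $3b$ of the $s$ choices of $i$. Hence
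\begin{align*}
\E(1+2s)^h&=1+2s\,\E h+(2s)^2\,\E\binom h2+(2s)^3\,\E\binom h3\\
&\le1+3y+3y^2+2sy^2\cdot\frac{3b}{s}.
\end{align*}
Summing over $\sigma\in S$ gives the result.
\end{proof}

The second lemma shows that a random block transversal is, up to a constant factor, as effective as a random permutation. We use the theorem of Egorychev \cite{Egorychev} and Falikman \cite{Falikman} that every doubly stochastic $\ell\times\ell$ matrix has permanent at least $\ell!/\ell^\ell$. For a function $w$ on symbols and a set $A$ of symbols, put $w(A)=\sum_{z\in A}w(z)$.

\begin{lemma}\label{lem:blocks}
Suppose that $s\ge2$, $L\ge2s^2$ and $N=Lg$. Let $w$ map the symbols of $Q(L,g)$ to $\{0,1,\ldots,s-1\}$. Suppose that the sum of $w$ over the symbols of any one band or stack is at most $g$, and that its sum over all symbols is at least $N-g$. Then, with probability at least $1/(16\,s!)$, the sum of $w$ over the $L$ symbols of a uniformly random block transversal is at least $s$.
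\end{lemma}
\begin{proof}
Call a symbol $z$ \emph{active} if $w(z)>0$. Call a set of active symbols \emph{scattered} if no two of them share a band or a stack. Let $X$ be the set of active symbols of the random block transversal. We first show that
\begin{equation}\label{eq:exact}
\Prob(X=A)\ge\tfrac14N^{-|A|}\quad\text{for every scattered set $A$ with $|A|\le s$.}
\end{equation}

Put $t=|A|$ and $\ell=L-t\ge2$. Then $\Prob(A\subseteq X)=1/(g^t(L)_t)\ge N^{-t}$. Delete the bands and stacks that meet $A$, and let $Y$ be the $\ell\times\ell$ matrix that records the proportion of active symbols in each remaining block. With $J$ denoting the all-ones matrix,
\[\Prob(X=A\mid A\subseteq X)=\per(J-Y)/\ell!.\]
All row and column sums of $Y$ are at most $1$. By repeatedly increasing an entry whose row and column sums are both less than $1$, until one of them equals $1$, we reach a doubly stochastic matrix $Y'\ge Y$. The matrix $(J-Y')/(\ell-1)$ is also doubly stochastic, so
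\[\frac{\per(J-Y)}{\ell!}\ge\frac{\per(J-Y')}{\ell!}\ge\Bigl(1-\frac1\ell\Bigr)^\ell\ge\frac14.\]
This proves (\ref{eq:exact}).

Next consider an auxiliary experiment in which symbols are drawn one at a time. Each draw produces the symbol $z$ with probability $w(z)/N$, and produces nothing with the remaining probability, which lies between $0$ and $1/L$. The experiment fails if a draw produces nothing, or produces a symbol in the band or stack of an earlier one. Otherwise it stops, and succeeds, as soon as the sum of $w$ over the symbols drawn is at least $s$. There are at most $s$ draws, and a draw made after $r$ earlier ones causes failure with probability at most $(2r+1)/L$. So the experiment succeeds with probability at least $1-s^2/L\ge1/2$.

Let $\mathcal A$ be the family of sets of symbols that a successful experiment can produce. Each $A\in\mathcal A$ is scattered and satisfies $|A|\le s$ and $s\le w(A)\le2s-2$. Put $t=|A|$, and suppose that $z\in A$ can be the last symbol drawn. Then $w(A\setminus\{z\})\le s-1$, and it follows that
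\[(t-1)!\prod_{z'\in A\setminus\{z\}}w(z')\le(s-1)!.\]
Indeed, take disjoint subsets of $[s-1]$ with sizes $w(z')$. The left side counts the sequences formed by taking one element from each subset, in any order, and there are at most $(s-1)!$ sequences of $t-1$ distinct elements of $[s-1]$. Summing over the possible last symbols $z$, the probability that the experiment succeeds and produces $A$ is at most
\[(s-1)!\,w(A)\,N^{-t}\le2\,s!\,N^{-t}.\]
Therefore $\sum_{A\in\mathcal A}N^{-|A|}\ge1/(4\,s!)$. By (\ref{eq:exact}),
\[\Prob(w(X)\ge s)\ge\sum_{A\in\mathcal A}\Prob(X=A)\ge\frac1{16\,s!}.\qedhere\]
\end{proof}

\bigskip

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
There are three parts.

\medskip
\noindent\textbf{The lower bound}

Suppose that $S$ is an $s$-cover of size $m<(s-1)!\,n/100$. Put $x=n/s$ and $W=2m/s!$, so that $W<x/50$. Lemma \ref{lem:moments} gives $m\ge s!$, and so $x>100$. In particular $n>100$, and $y=2s/(n-2)\le2.1/x$.

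Since $s!/j!\le s^{s-j}$ for $0\le j\le s$, we have $\sum_{j=0}^s(2s)^{j-s}/j!\le2/s!$. So Lemma \ref{lem:moments} shows that, for a uniformly random $\pi$ and any integer $t\ge0$,
\begin{equation}\label{eq:uniform}
\E\sum_{\sigma\in S}\psi(a(\pi,\sigma))\binom{b(\pi,\sigma)}t\le\frac{W}{3^t\,t!}.
\end{equation}
The case $t=0$ says that the average weight of a transversal is at most $W$. But for the term in $b$, Lemma \ref{lem:exchange} applied to a transversal of minimum weight would now give a contradiction. To control that term we make a sequence of exchanges from a random starting point.

For each $\pi$ fix a set $I(\pi)$ of $s$ rows on which $\pi$ agrees with a member of $S$. Let $\pi_0$ be uniformly random, and obtain $\pi_{r+1}$ from $\pi_r$ by the random exchange of Lemma \ref{lem:exchange} with $I=I(\pi_r)$. For each $\theta\in\Sym_n$ and each of the $n(n-1)(n-2)$ triples, exactly one permutation is taken to $\theta$ by the exchange on that triple. Whatever the current permutation, a given triple is used with probability at most $1/(s(n-1)(n-2))$. It follows by induction that
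\begin{equation}\label{eq:spread}
\Prob(\pi_r=\theta)\le x^r/n!\qquad\text{for all }\theta\in\Sym_n.
\end{equation}

Put $E_r=\E\Psi(\pi_r)$ and $t=\lceil x\rceil$. Every integer $b\ge0$ satisfies $b\le t-1+\binom bt\le x+\binom bt$. Inserting this in Lemma \ref{lem:exchange}, and using (\ref{eq:uniform}) and (\ref{eq:spread}) for the terms in $\binom bt$, gives
\[E_{r+1}\le E_r-1+(3y+3y^2+6y^2x)E_r+6y^2\,\frac{x^r\,W}{3^t\,t!}.\]
Now $3y+3y^2+6y^2x\le33/x$ and $6y^2W<0.01$. Also $3^t\,t!\ge t^t\ge x^r$ for $r\le t$. Thus, if $r\le t$ and $E_r\le W$, then
\[E_{r+1}\le E_r-1+0.66+0.01<E_r-0.3.\]
Since $E_0\le W$, induction gives $E_t\le W-0.3t<0$. This is impossible because weights are non-negative, and the lower bound follows.

\medskip
\noindent\textbf{The upper bound when $d=s$}

We show that, for all $s$ with $2\le s\le n-2$,
\begin{equation}\label{eq:small}
f(n,s)\le90\,s!\,n\log s.
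\end{equation}
If $n<2s^2$ then $\log n<3\log s$, and (\ref{eq:small}) follows from (\ref{eq:HWupper}). Otherwise put $g=\lfloor n/(2s^2)\rfloor$, $L=\lfloor n/g\rfloor$ and $N=Lg$. Then $2s^2\le L<4s^2$ and $0\le n-N<g$. Place $Q(L,g)$ in the first $N$ rows and columns of an $n\times n$ array, and extend each block transversal to a member of $\Sym_n$ by fixing the points $N+1,\ldots,n$.

For $\pi\in\Sym_n$, let $w_\pi(z)$ be the number of cells of $\pi$ that contain the symbol $z$. If $\sigma$ is a block transversal, then $a(\pi,\sigma)$ is at least the sum of $w_\pi$ over the symbols of $\sigma$.

The blocks can be partitioned into $L$ cyclic diagonals, and so there are $Lg=N$ block transversals that between them use every symbol. Put these into $S$. They deal with every $\pi$ for which $w_\pi$ takes a value of at least $s$.

For any other $\pi$, the function $w_\pi$ satisfies the hypotheses of Lemma \ref{lem:blocks}. This is because $\pi$ has at most $g$ cells in any band or stack, and at most $n-N<g$ of its cells in the first $N$ rows fall outside $Q(L,g)$. Each $w_\pi$ is a list of $LN$ non-negative integers with sum at most $N$, so the number of different functions $w_\pi$ is at most
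\[\binom{LN+N}{N}\le(e(L+1))^N\le(4es^2)^N.\]
Add to $S$ a further $M=\lceil16\,s!\,N\log(4es^2)\rceil$ block transversals, chosen independently and uniformly at random. By Lemma \ref{lem:blocks}, the probability that $S$ is not an $s$-cover is at most
\[(4es^2)^N\Bigl(1-\frac1{16\,s!}\Bigr)^M<1.\]
As $\log(4es^2)\le5.5\log s$ for $s\ge2$, we obtain
\[f(n,s)\le N+M\le n+1+88\,s!\,n\log s,\]
which implies (\ref{eq:small}).

\medskip
\noindent\textbf{The upper bound when $d=n-s$}

Here we apply the recursion of \cite{KSV} within each coset of a subgroup $\Sym_u\times\Sym_v$. Fix $R\ge2$ and, for $n>R$, put $\mu(n)=f(n,n-R)/(n-R)!$. A smallest set of covering radius at most $R$ then occupies a proportion $\mu(n)/(n)_R$ of $\Sym_n$. We show by induction on $n$ that
\begin{equation}\label{eq:large}
\mu(n)\le45R\log R.
\end{equation}
With $R=n-s$ this is sufficient, since $s!\le(s-1)!\,n$.

If $n<8R^2$ then $\log n<5\log R$, and (\ref{eq:large}) follows from (\ref{eq:HWupper}). Otherwise put $v=\lfloor n/(4R)\rfloor$, $u=n-v$ and $c=5R\log R$. Then $2R\le v\le u$ and $n<4R(v+1)\le5Rv$.

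At least a third of the permutations of $R$ points are derangements, so a ball of radius $R$ in $\Sym_u$ has at least $(u)_R/3$ elements. Form $A\subseteq\Sym_u$ by including each element independently with probability $\min(1,3c/(u)_R)$. Let $U$ be the set of elements of $\Sym_u$ that are not within distance $R$ of a member of $A$. Each element lies in $U$ with probability at most $e^{-c}$. If $C$ is a smallest subset of $\Sym_v$ with covering radius at most $R$, then every element of $\Sym_u\times\Sym_v$ is within distance $R$ of a member of
\[(A\times\Sym_v)\cup(U\times C).\]
Left multiplication preserves distance, so we may cover $\Sym_n$ by translating this set to each left coset of $\Sym_u\times\Sym_v$. Taking expectations,
\[\frac{\mu(n)}{(n)_R}\le\frac{3c}{(u)_R}+e^{-c}\,\frac{\mu(v)}{(v)_R}.\]
Our choice of parameters gives
\[\frac{(u)_R}{(n)_R}\ge1-\frac{Rv}{n-R}\ge\frac23\]
and
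\[e^{-c}\,\frac{(n)_R}{(v)_R}\le R^{-5R}\Bigl(\frac{2n}{v}\Bigr)^R\le\Bigl(\frac{10}{R^4}\Bigr)^R<\frac12.\]
Hence $\mu(n)\le\frac92c+\frac12\mu(v)\le45R\log R$, as required.
\end{proof}

\bigskip

\noindent\textbf{Further consequences}

Keeping either $s$ or $n-s$ fixed in Theorem \ref{th:main} gives the orders of magnitude that were sought.

\begin{cor}\label{cor:order}
As $n\to\infty$, $f(n,s)=\Theta(n)$ for each fixed $s\ge2$, and $f(n,n-R)=\Theta((n-R)!)$ for each fixed $R\ge2$.
\end{cor}

The problem may also be put the other way round. Let $\rho(n,m)$ be the least covering radius of a set of $m$ permutations of $[n]$. In this form the two bounds of Theorem \ref{th:main} almost coincide.

\begin{cor}\label{cor:radius}
There is an absolute constant $K_0$ with the following property. If $K_0n\le m\le n!$, and $t$ is the integer with $t!\le100m/n<(t+1)!$, then
\[n-t-1\le\rho(n,m)\le n-t+1.\]
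\end{cor}
\begin{proof}
Take $K_0$ so large that the hypotheses force $n>100$, $t\ge3$ and $t\ge9000\log t$. Then $t!\le100(n-1)!<n!$, so $t\le n-1$. By (\ref{eq:small}),
\[f(n,t-1)\le90\,(t-1)!\,n\log t\le t!\,n/100\le m.\]
Enlarging a set cannot increase its covering radius, so $\rho(n,m)\le n-t+1$. The other inequality is trivial if $t=n-1$. If $t\le n-2$, it follows from $f(n,t+2)\ge(t+1)!\,n/100>m$.
\end{proof}

For example, take $m=Kn$ with $K$ a large constant and $n\to\infty$. The results quoted in Section \ref{sec:intro} only place $n-\rho(n,m)$ between $2$ and $O(K^2)$. Corollary~\ref{cor:radius} confines it to three consecutive integers, which are asymptotic to $\log K/\log\log K$.

For the first few values of $s$, the constant $1/100$ makes our lower bound weaker than (\ref{eq:HWlower}). This can be repaired by working directly with a transversal of minimum weight and taking credit for all three cells that an exchange removes. Define
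\[\gamma_0=0,\qquad\gamma_{a+1}=\frac{1+2a\gamma_a}{3}\quad(a\ge0).\]
Then $\gamma_3=29/27$, $\gamma_4=67/27$ and $\gamma_5=563/81$. For every $s\ge3$ we have $\gamma_s>2^{s-3}$, and so $\gamma_s$ exceeds the coefficient of $n$ in (\ref{eq:HWlower}).

\begin{theorem}\label{th:fixed}
For each fixed $s\ge3$, $f(n,s)\ge\gamma_sn-O(1)$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Implied constants in this proof depend only on $s$. Define $\phi(0)=0$ and $\phi(a)=\phi(a-1)+\gamma_{\min(a,s)}$ for $a\ge1$. Let $S$ be an $s$-cover of size $m$, and choose $\pi$ to minimise $\sum_{\sigma\in S}\phi(a(\pi,\sigma))$. Take $\sigma_0\in S$ with $a(\pi,\sigma_0)\ge s$, and a row $i$ in which $\pi$ and $\sigma_0$ agree. Let $\pi'$ come from the exchange on $(i,j,k)$, where $(j,k)$ is a uniformly random pair of distinct rows other than $i$. For $\sigma\in S$ put $\tau=\pi^{-1}\sigma$, $a=a(\pi,\sigma)$, $a'=a(\pi',\sigma)$ and $\Delta_\sigma=\E\phi(a')-\phi(a)$. By the choice of $\pi$, we have $\sum_{\sigma}\Delta_\sigma\ge0$.

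If $\tau(i)=i$, then the agreement in row $i$ is lost, and only the middle event in (\ref{eq:events}) can occur. So $a'\le a$, and $a'\le a-1$ with probability at least $1-1/(n-2)$. Hence $\Delta_\sigma\le0$, and $\Delta_{\sigma_0}\le-\gamma_s+O(1/n)$.

Now suppose that $\tau(i)\ne i$. Each event in (\ref{eq:events}) creates one agreement and has probability at most $1/(n-2)$. Each of the events $\tau(j)=j$ and $\tau(k)=k$ destroys one agreement and has probability $a/(n-1)$. If $a>s$ then $a'\ge s-1$. Since $\phi$ is linear from $s-1$ onwards, this gives $\Delta_\sigma=\gamma_s\,\E(a'-a)\le0$. If $a\le s$, then any two of these five events occur together for at most $s^2$ pairs $(j,k)$, and so
\[\Delta_\sigma\le\frac{3\gamma_{\min(a+1,s)}-2a\gamma_a}{n}+O(n^{-2})\le\frac1n+O(n^{-2}).\]
Here the numerator equals $1$ for $a<s$ and is negative for $a=s$.

Adding these estimates gives $0\le-\gamma_s+O(1/n)+m(1/n+O(n^{-2}))$, and the result follows.
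\end{proof}

\bigskip

\noindent\textbf{Connection with coding theory}

The \emph{density} of a covering code of radius $R$ is the average number of codewords within distance $R$ of a point of the space. A ball of radius $R$ in $\Sym_n$ has at most $(n)_R$ elements. So (\ref{eq:large}) shows that, for all $n>R\ge2$, the space $\Sym_n$ has a covering code of radius $R$ and density at most $45R\log R$. This is the counterpart for permutations of the bound in \cite{KSV} for words over a fixed alphabet.

The behaviour at large radius is quite different. A ball of radius $n-s\ge2$ contains at least $n!/(3\,s!)$ permutations, so Theorem \ref{th:main} shows that every covering code of that radius has density at least $n/(300s)$. Thus bounded density is impossible whenever the radius is $n-o(n)$.

\section{Concluding Remarks}

Theorem \ref{th:main} determines $f(n,s)$ up to a constant factor when $s$ or $n-s$ is bounded. It does not do so when both grow, since a factor of order $d\log d$ then separates the two bounds. In particular, for large fixed $s$ and $n\to\infty$, we have only placed $f(n,s)/n$ between constant multiples of $(s-1)!$ and $s!\log s$, and we do not know which is nearer the truth.

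No attempt has been made to optimise the numerical constants, and our results add nothing in the case $s=2$. For $s=3$ and large $n$ the construction has $L=18$. Using the count $(e(L+1))^N$ in the choice of $M$, together with Theorem \ref{th:fixed}, we get
\[\tfrac{29}{27}\,n-O(1)\le f(n,3)\le380\,n.\]
Now that the growth is known to be linear, it is natural to ask whether $f(n,s)/n$ tends to a limit for each fixed $s\ge3$. It would also be of interest to replace the random choice of block transversals by an explicit construction of comparable size.

\end{document}
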